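# Resonant Dark Matter and the Scale of Discrete Gauge Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Direct searches have pushed thermal scalar dark matter with a gauged $B-L$ charge onto the $Z'$ resonance, where the usual assumption of kinetic equilibrium can fail. We determine how much the resonance can achieve. The $Z'$-mediated annihilation cross section, integrated over relative rapidity, is at most $\pi/(4v_S^2)$, where $v_S$ is the scale at which U(1)$_{B-L}$ breaks to $Z_2$. We show that this integral bounds the relic abundance from below for solutions of the nonlinear, velocity-dependent Boltzmann equation. The proof assumes neither kinetic equilibrium nor a Maxwell distribution. Freeze-out through the $Z'$ then requires $v_S\lesssim28$ TeV for any width or detuning of the resonance, a bound within about a factor of two of a value that is attained. For degenerate components, the dark matter–nucleon cross section has an almost mass-independent floor of $10^{-47}\,{\rm cm}^2$, five times the LZ limit at 40 GeV.

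## I. Introduction

The LZ experiment now excludes spin-independent cross sections above $2.2\times10^{-48}\,{\rm cm}^2$ for dark matter (DM) of mass 40 GeV [1]. A thermal relic is commonly reconciled with such limits by annihilating through a resonance, which allows a smaller coupling. Resonances also appear in explanations [2,3] of the high-energy recoil candidate reported by LZ [4]. It is therefore important to know how small the coupling can be.

An early model of this type is that of Chiang, Nomura, and Tandean [5]. Its scalar DM, the darkon, is stabilized by the $Z_2$ remnant [6] of a gauged U(1)$_{B-L}$. Those authors found that coannihilation at $m_{Z'}\simeq2m_D$ permits a light darkon with the observed abundance and a small scattering rate. They evaluated the $Z'$ propagator at threshold, and the relic density then left the gauge coupling undetermined on resonance.

A thermal average over the resonance is not enough to settle the question. At small coupling the darkons can lose kinetic contact with the plasma during freeze-out. This can lower the abundance by orders of magnitude [7], and resonant annihilation can distort the velocity distribution away from a Maxwellian [8].

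Here we derive an inequality that holds in the presence of both effects. When the $Z'$ controls freeze-out, it gives
$$
g_\zeta\ \ge\ 0.018\ \frac{m_{Z'}}{\rm TeV},
\tag{1}
$$
however finely the masses are tuned. The hypotheses are listed in Sec. IV A.

Section II recalls the model and relates our result to earlier work. Section III gives a sum rule for the new gauge interaction. In Sec. IV we prove the bound on the abundance and apply it to direct detection and the invisible Higgs width. Section V collects the conclusions and their limitations.

## II. Model description

The model [5] adds to the standard model (SM) a $Z'$ boson with coupling $g_\zeta$ to $B-L$, three right-handed neutrinos, and two singlet scalars $S$ and $D$ of charges 2 and 1. The expectation value $\langle S\rangle=v_S/\sqrt2$ gives
$$
m_{Z'}=2g_\zeta v_S,\qquad {\cal M}_{\nu_R}=\frac{\lambda' v_S}{\sqrt2},\qquad
G\equiv\frac{g_\zeta^2}{m_{Z'}^2}=\frac1{4v_S^2}.
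\tag{2}
$$
A term $D^2S^\dagger$ splits $D=(D_R+iD_I)/\sqrt2$ into states of mass $m_I\equiv m_D$ and $m_R=m_D+\delta$. With the radial mode of $S$ heavy, the cubic interactions of the darkon are
$$
{\cal L}_D\supset g_\zeta\,(D_R\partial^\mu D_I-D_I\partial^\mu D_R)Z'_\mu-\lambda_{DH}v_H\,h\,(D_R^2+D_I^2).
\tag{3}
$$
The partial widths of the $Z'$ are
$$
\Gamma_{\rm SM}=\frac{Kg_\zeta^2m_{Z'}}{12\pi},\qquad \Gamma_{DD}\le\frac{g_\zeta^2m_{Z'}}{48\pi}.
\tag{4}
$$
Here $K$ sums the squared charges of the accessible fermions over flavor and color, with weight $1/2$ for each light neutrino. Between the $b\bar b$ and $t\bar t$ thresholds, $K=37/6$.

Several earlier studies are close to ours. Rodejohann and Yaguna [9] scanned the resonant region of scalar $B-L$ DM at TeV masses and, for unit charge, found nucleon cross sections down to about $3\times10^{-46}\,{\rm cm}^2$. The split spectrum was examined by Okada and Seto [2,10] and by Dai *et al.* [11]. Okada and Raut [3] obtained a lower limit on the coupling at fixed $m_{Z'}$ for fermionic DM. The scalar studies use the number-density equation, which presupposes kinetic equilibrium, and whose narrow-resonance limit goes back to Ref. [12].

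Kinetic decoupling near a resonance has been treated with a Maxwellian at a separate temperature [7,13]. In particular, Bélanger *et al.* [7] give the $p$-wave average and its peak, which we use below. The phase-space equation has been solved numerically for chosen parameters [8,14].

What we add is an analytic bound on the solutions of the phase-space equation, uniform in the position and width of the resonance. We know of no earlier bound of this kind. Unlike a scan, it cannot miss a finely tuned region.

## III. Sum rule for the new gauge coupling

Let $w$ be the relative rapidity of a $D_RD_I$ pair, $p$ their center-of-mass momentum, and $\beta=2p/\sqrt s$. Then
$$
s=m_R^2+m_I^2+2m_Rm_I\cosh w,\qquad ds=\beta s\,dw .
\tag{5}
$$
For slow particles, $w$ is the relative speed. The coannihilation cross section is
$$
\sigma_{IR}=\frac{Kg_\zeta^4}{12\pi}\,\frac{\beta s}{(s-m_{Z'}^2)^2+m_{Z'}^2\Gamma_{Z'}^2}.
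\tag{6}
$$
The $p$-wave factor $\beta s$ is exactly the Jacobian in Eq. (5). Hence
$$
\Sigma\equiv\int_0^\infty\!\sigma_{IR}\,dw
=G\int_{(m_R+m_I)^2}^\infty\frac{m_{Z'}\Gamma_{\rm SM}\,ds}{(s-m_{Z'}^2)^2+m_{Z'}^2\Gamma_{Z'}^2}
\ \le\ \pi G .
\tag{7}
$$
A narrow pole above threshold nearly saturates the inequality, because $\Gamma_{DD}/\Gamma_{\rm SM}\le1/(4K)$.

The Breit–Wigner form is not essential. As in the classic spectral sum rules [15], write the transverse $Z'$ propagator in the unsubtracted form $\Delta(s)=\int ds'\varrho(s')/(s'-s)$, with $\varrho\ge0$. The forward $s$-channel amplitude is $4p^2g_\zeta^2\Delta(s)$, so the optical theorem gives $\sigma_{IR}\le\pi g_\zeta^2\beta\varrho(s)$. It follows that $\Sigma\le\pi g_\zeta^2\Delta(0)$. Equation (7) therefore survives fermion thresholds and an energy-dependent width, with $G$ understood as the coupling at zero momentum. This is also the coupling that direct searches measure.

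Setting $s=4m_D^2=m_{Z'}^2$ in the denominator of Eq. (6), as in Ref. [5], gives a cross section independent of $g_\zeta$. That value holds only for $w^2\lesssim\Gamma_{Z'}/m_{Z'}$, a range which shrinks to zero with the coupling. Equation (7) accounts for this.

## IV. Dark matter phenomenology

### A. Relic abundance

Let $a$ be the scale factor, $H$ the Hubble rate, and $\mathfrak s$ the entropy density. The yield of darkons of both kinds is $Y=n/\mathfrak s=\int F(t,\mathbf v)\,d^3v$, with final value $Y_\infty$. Decays of $D_R$ do not change it. We start at a time $t_0$ with $x_0=m_D/T_0\gg1$ and work in the nonrelativistic limit.

If a fraction $f$ of the darkons are $D_R$, coannihilation enters with weight $2f(1-f)\le1/2$. The effective product of cross section and speed thus obeys
$$
k(t,w)\le\tfrac12\,\sigma_{IR}(w)\,w+k_h ,
\tag{8}
$$
where the constant $k_h$ bounds all other channels, such as Higgs exchange.

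Inverse annihilation supplies a source $Q(t,\mathbf v)\ge0$, whose form we will not need. It is convenient to count the darkons present at time $t$ together with those yet to be produced,
$$
{\cal Y}(t)=Y(t)+\int_t^\infty\!dt'\!\int\! d^3v\;Q(t',\mathbf v).
\tag{9}
$$
Only annihilation changes ${\cal Y}$, so it decreases continuously to $Y_\infty$.

We make two assumptions.

1. After $t_0$, entropy is conserved and the pressure is at most one third of the energy density. Then $Ha^2$ does not decrease, and
$$
\frac{\mathfrak s}{H}\le {\cal N}\,\frac{a(t_0)}{a},\qquad {\cal N}\equiv\frac{\mathfrak s}{H}\bigg|_{t_0},\qquad \int_{t_0}^\infty\mathfrak s\,dt\le{\cal N}.
\tag{10}
$$
2. The darkon is a freeze-out relic, in the sense that ${\cal Y}(t_0)\ge10\,Y_\infty$.

The second assumption is mild. The observed density $\Omega h^2=0.120$ [16] requires $Y_\infty\le4.4\times10^{-10}\,{\rm GeV}/m_D$, while the equilibrium yield of a degenerate pair at $x_0=20$ is about $5\times10^{-10}$ or more. For $m_D\ge10$ GeV it therefore suffices that $Y\ge Y_{\rm eq}$ at $x_0=20$. At $x_0=15$, one percent of $Y_{\rm eq}$ suffices.

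We treat the three descriptions of the velocity distribution that are in common use.

**Case A: no assumption on the shape.** The distribution $F$, common to the two components, is any nonnegative solution of the nonrelativistic phase-space equation [8],
$$
\partial_tF=\nabla_{\mathbf v}\!\cdot\!\Big[(H+\gamma)\,\mathbf vF+\frac{\gamma T}{m_D}\nabla_{\mathbf v}F\Big]-\Lambda F+Q,
\tag{11}
$$
$$
\Lambda(t,\mathbf v)=\mathfrak s\int d^3v'\,k(t,|\mathbf v-\mathbf v'|)\,F(t,\mathbf v').
\tag{12}
$$
The rate $\gamma(t)$ of momentum exchange with the plasma may have any size, provided that $\gamma/H$ does not increase with time. Darkon self-scattering is neglected.

**Case B: Maxwellian at any temperature.** Each component is Maxwellian, with an arbitrary temperature history. This applies when self-scattering is fast, and it allows any $\delta$.

**Case C: kinetic equilibrium.** The darkons have the plasma temperature, taken to fall as $1/a$.

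The condition in case A holds in the model. For $\delta\ll T\ll m_{Z'}$, a fermion of unit charge and energy $E$ scatters with $\int q^2d\sigma=2G^2E^4/(3\pi)$, where $q$ is the momentum transfer. Summing over the plasma, with Fermi distribution $f_F$, gives
$$
\gamma=\frac{4K}{6m_DT}\int\!\frac{E^2dE}{2\pi^2}\,f_F(1-f_F)\,\frac{2G^2E^4}{3\pi}
=\frac{31\pi^3}{189}\,\frac{KG^2T^6}{m_D}.
\tag{13}
$$
Thus $\gamma/H$ falls roughly as $T^4$. At $T=m_D/20$ it is about $(G/10^{-9}\,{\rm GeV}^{-2})^2(m_D/20\,{\rm GeV})^3$. For the couplings of interest, kinetic equilibrium cannot be assumed for light darkons.

#### 1. Maxwell distributions

Let $P(w)$ be the probability density of $\ln w$ for a pair, so that $\langle\sigma_{IR}w\rangle=\int\sigma_{IR}P\,dw$. For Maxwellians,
$$
P=\frac4{\sqrt\pi}\,y^{3/2}e^{-y}<0.926,\qquad y=\frac{3w^2}{2\langle w^2\rangle},
\tag{14}
$$
with the maximum at $y=3/2$. Hence $\langle k\rangle\le0.463\,\Sigma+k_h$ at every temperature. Since $\dot{\cal Y}=-\mathfrak s\langle k\rangle Y^2\ge-\mathfrak s\langle k\rangle{\cal Y}^2$, we obtain for case B
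$$
\frac{0.9}{Y_\infty}\le\frac1{Y_\infty}-\frac1{{\cal Y}(t_0)}\le{\cal N}\,(0.463\,\Sigma+k_h).
\tag{15}
$$

In case C, $y=y_0e^\tau$ at fixed $w$, with $\tau=\ln[a/a(t_0)]$. The constant 0.926 is then replaced by
$$
\int_0^\infty\! d\tau\,e^{-\tau}P=4y_0\,{\rm erfc}\sqrt{y_0}<0.664,
\tag{16}
$$
whose maximum is at $y_0\simeq0.71$.

This argument fails in case A, where $P$ has no upper bound. We instead bound the time that a pair can spend at any given relative speed, and then convert that into a bound on the survivors.

#### 2. Time spent on resonance

The derivative terms in Eq. (11) describe particles that move independently according to
$$
d\mathbf v=-(H+\gamma)\,\mathbf v\,dt+\sqrt{2\gamma T/m_D}\;d\mathbf B,
\tag{17}
$$
where $\mathbf B$ is a Brownian motion. Take two such particles, released after $t_0$ with arbitrary velocities, and let $P_t(r)$ be the density of $\ln w$ at $w=r$. We will show that, for every $r>0$,
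$$
\ell(r)\equiv\int dt\;\mathfrak s\,P_t(r)\le1.36\,{\cal N}.
\tag{18}
$$

If $\gamma\equiv0$, then $\ln w$ falls at the rate $H$ and crosses $\ln r$ at most once, so $\ell\le{\cal N}$. Now let $\gamma>0$. The relative speed is a Markov process with continuous paths, and nothing contributes to $\ell$ before it first reaches $r$. By the strong Markov property [17], it is enough to treat a pair with $w=r$ at some time $t_*\ge t_0$.

Define
$$
\tau=\int_{t_*}^tH\,dt',\qquad A=\int_{t_*}^t(H+\gamma)\,dt'\ \ge\tau,\qquad
\Theta=\frac{2T}{m_D}\,\frac{\gamma}{H+\gamma}.
\tag{19}
$$
The relative velocity is Gaussian. Its mean has length $re^{-A}$, and each component has variance
$$
\int_0^A2\Theta\,e^{-2(A-A')}dA'\equiv(1-e^{-2A})\,\bar\Theta .
\tag{20}
$$
By hypothesis $\Theta$ does not increase, and so neither does its running average $\bar\Theta$. Therefore $\xi=r/\sqrt{\bar\Theta}$ is a nondecreasing function of time.

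Integrating the Gaussian over angles gives $P_t(r)={\cal P}(\xi,A)$, where
$$
{\cal P}(\xi,A)=\frac{\xi\,e^{A}}{\sqrt{1-e^{-2A}}}\Big[\varphi(\xi u)-\varphi(\xi/u)\Big],\qquad u=\sqrt{\tanh\tfrac A2},
\tag{21}
$$
and $\varphi(z)=e^{-z^2/2}/\sqrt{2\pi}$. The Hille–Hardy formula for Laguerre polynomials [18] turns this into
$$
{\cal P}(\xi,A)=2\xi^3\varphi(\xi)\sum_{n=0}^\infty\frac{n!\,\Gamma(\frac32)}{\Gamma(n+\frac32)}\Big[L_n^{1/2}\big(\tfrac12\xi^2\big)\Big]^2e^{-2nA}.
\tag{22}
$$
Every coefficient is nonnegative, so ${\cal P}$ decreases with $A$ at fixed $\xi$. In particular, ${\cal P}(\xi,A)\le{\cal P}(\xi,\tau)$.

Equation (10) gives $\mathfrak s\,dt\le{\cal N}e^{-\tau}d\tau$. Changing variable to $u=\sqrt{\tanh(\tau/2)}$, for which $d\tau=4u\,du/(1-u^4)$, we find
$$
\begin{aligned}
\frac{\ell}{\cal N}&\le\int_0^1\frac{2\xi\,[\varphi(\xi u)-\varphi(\xi/u)]}{1-u^2}\,du\\
&=\int_0^12\xi\,\varphi(\xi u)\,du+\int_0^1\frac{2u\,[\psi(\xi u)-\psi(\xi/u)]}{1-u^2}\,du ,
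\end{aligned}
\tag{23}
$$
with $\psi(z)=z\varphi(z)$.

Because $\xi$ does not decrease, $\xi\,du\le d(\xi u)$. The first integral is therefore at most $2\int_0^\infty\varphi\,dz=1$.

For the second integral we use $0\le\psi\le\psi(1)<0.242$ and
$$
-z\psi'(z)=z(z^2-1)\varphi(z)<0.326,
$$
the maximum being at $z^2=2+\sqrt3$. The bracket is thus smaller than both $0.242$ and $0.326\ln(1/u^2)$. Applying the first estimate for $u^2<1/2$ and the second for $u^2>1/2$ bounds the integral by
$$
0.242\ln2+0.326\Big(\frac{\pi^2}{12}-\frac{\ln^22}{2}\Big)<0.36 .
\tag{24}
$$
This proves Eq. (18).

Combining Eqs. (8), (10), and (18), we conclude that any pair satisfies
$$
\mathbb E\int dt\;\mathfrak s\,k(t,w_t)\ \le\ \kappa\equiv{\cal N}\,(0.68\,\Sigma+k_h),
\tag{25}
$$
where $\mathbb E$ averages over the paths.

#### 3. Number of survivors

Fix a time $t_1\ge t_0$ and let ${\cal Y}_1={\cal Y}(t_1)$. Draw a darkon at random from the population counted by ${\cal Y}_1$. It is either present at $t_1$, with velocity distributed as $F(t_1,\mathbf v)$, or produced later according to $Q$. Let it follow Eq. (17), and let $\chi_t$ be 1 once it exists and 0 before. Its survival weight is
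$$
W_t=\exp\Big[-\int_{t_1}^t\chi_{t'}\,\Lambda(t',\mathbf v_{t'})\,dt'\Big].
\tag{26}
$$
With $\Lambda$ evaluated on the actual solution, Eq. (11) is linear in $F$. The Feynman–Kac formula [17] then gives
$$
F(t,\mathbf v)={\cal Y}_1\,\mathbb E\big[\chi_tW_t\,\delta^3(\mathbf v-\mathbf v_t)\big],\qquad Y_\infty={\cal Y}_1\,\mathbb E\,W_\infty .
\tag{27}
$$

Consider the convex function $\Phi(W)=W-1-2\ln W$. It vanishes at $W=1$, and along a path $d\Phi/dt=\chi(2-W)\Lambda$. Insert Eq. (27) into Eq. (12), and mark a second, independent darkon with primes. Then
$$
\begin{aligned}
\frac{d}{dt}\mathbb E\,\Phi(W)&={\cal Y}_1\,\mathfrak s\;\mathbb E\big[\chi\chi'\,k\,(2-W)W'\big]\\
&={\cal Y}_1\,\mathfrak s\;\mathbb E\big[\chi\chi'\,k\,\{1-(1-W)(1-W')\}\big]\\
&\le{\cal Y}_1\,\mathfrak s\;\mathbb E\big[\chi\chi'\,k\big].
\end{aligned}
\tag{28}
$$
The second line follows by symmetrizing between the two darkons, and the third from $W,W'\le1$.

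The last expression contains only the undepleted paths, to which Eq. (25) applies. Integrating over time and using Jensen's inequality, we get
$$
\Phi(Y_\infty/{\cal Y}_1)\le\kappa\,{\cal Y}_1 .
\tag{29}
$$
By assumption 2 and the continuity of ${\cal Y}$, we can choose $t_1$ so that ${\cal Y}_1=3Y_\infty$. This gives the result for case A,
$$
\kappa\,Y_\infty\ \ge\ \tfrac13\,\Phi\big(\tfrac13\big)=\tfrac23\ln3-\tfrac29\ >\ 0.51 .
\tag{30}
$$
The proof has used nothing about $\sigma_{IR}(w)$ except its integral $\Sigma$.

#### 4. Bound on the breaking scale

During radiation domination, ${\cal N}=\sqrt{\pi/45}\,(g_{*s}/\sqrt{g_*})\,m_{\rm Pl}\,m_D/x_0$. The SM plasma has $g_{*s}/\sqrt{g_*}\le\sqrt{106.75}$. The darkon mass cancels in ${\cal N}Y_\infty$, and $\Omega_Dh^2\le0.120$ implies
$$
k_0\equiv\frac1{{\cal N}Y_\infty}\ \ge\ 1.37\times10^{-9}\ \frac{x_0}{20}\ {\rm GeV}^{-2}.
\tag{31}
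$$
With the sum rule (7), Eqs. (30), (15), and (16) become
$$
\begin{aligned}
{\rm A}:&\quad 0.68\,\pi G+k_h\ge0.51\,k_0,\\
{\rm B}:&\quad 0.463\,\pi G+k_h\ge0.9\,k_0,\\
{\rm C}:&\quad 0.332\,\pi G+k_h\ge0.9\,k_0 .
\end{aligned}
\tag{32}
$$
These inequalities are our main result. Table I evaluates them for $Z'$-dominated annihilation.

**Table I.** Bounds for $x_0=20$ and $k_h\ll k_0$. For other $x_0$, the minimum of $G$ scales as $x_0$. The last column is to be multiplied by $\mu_{DN}^2/m_N^2$.

| Case | min $G$ (GeV$^{-2}$) | min $g_\zeta/m_{Z'}$ (TeV$^{-1}$) | max $v_S$ (TeV) | min $\sigma_{DN}$ (cm$^2$) |
|---|---|---|---|---|
| A | $3.27\times10^{-10}$ | 0.018 | 27.7 | $1.16\times10^{-47}$ |
| B | $8.47\times10^{-10}$ | 0.029 | 17.2 | $7.8\times10^{-47}$ |
| C | $1.18\times10^{-9}$ | 0.034 | 14.6 | $1.5\times10^{-46}$ |

The bounds cannot be improved by much. Take a narrow $Z'$ with $m_{Z'}-2m_D=0.71\,T_f$, where $T_f=m_D/x_f$ is the freeze-out temperature. It nearly saturates both Eq. (7) and Eq. (16). In the standard freeze-out approximation, it gives the observed abundance when $0.332\,\pi G\simeq k_0$, evaluated at $x_0=x_f$.

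A TeV darkon is in kinetic equilibrium by Eq. (13) and has $x_f\simeq25$. This choice then gives $v_S\simeq12$ TeV and a nucleon cross section of $3\times10^{-46}\,{\rm cm}^2$. The latter agrees with the lowest values in the scan of Ref. [9].

Table I also limits what kinetic decoupling can do. At a fixed detuning it may change the abundance by orders of magnitude [7]. It relaxes the lower bound on $g_\zeta$, taken over all detunings, by only a factor of 1.2 in case B and 1.9 in case A.

Two consequences for the gauge sector follow.

- For a $Z'$ heavier than the LEP energies, the limit $m_{Z'}/g_\zeta\gtrsim7$ TeV [19] confines the breaking scale to $3.5\lesssim v_S/{\rm TeV}\lesssim28$. Since $\Gamma_{DD}/\Gamma_{\rm SM}<5\%$, dilepton limits can also be compared directly with Eq. (1).
- By Eq. (2), the right-handed neutrino masses are below $20\,\lambda'$ TeV. The seesaw scale far above a TeV envisaged in Ref. [5] is incompatible with perturbative $\lambda'$ and $Z'$-dominated freeze-out.

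### B. Direct detection

When $\delta$ is negligible on the scale of nuclear recoils, the Higgs and $Z'$ contributions to the darkon–nucleon cross section add [5]. For a $Z'$ much heavier than the momentum transfer, the weakest row of Table I gives
$$
\sigma_{DN}\ \ge\ \frac{G^2\mu_{DN}^2}{\pi}\ \ge\ 1.16\times10^{-47}\,{\rm cm}^2\,\Big(\frac{m_D}{m_D+m_N}\Big)^2\Big(\frac{x_0}{20}\Big)^2 ,
\tag{33}
$$
where $\mu_{DN}$ is the reduced mass. Making the darkon a subdominant component does not help. The minimum of $G$ grows as $1/\Omega_D$, so the minimum event rate, proportional to $\Omega_DG^2$, grows too.

At $m_D=40$ GeV the floor is $1.1\times10^{-47}\,{\rm cm}^2$, five times the LZ limit [1]. It stays above the limit for $x_0=15$. Between 10 and 40 GeV the floor exceeds $9\times10^{-48}\,{\rm cm}^2$, and every mass at which the published curve lies below this value is excluded.

For larger masses, the recoil spectrum is proportional to $G^2/m_D$ times a halo integral that increases with $m_D$ at each recoil energy. The minimal spectrum therefore exceeds the excluded 40 GeV spectrum, at every energy, up to $m_D\simeq200$ GeV in case A, 1.3 TeV in case B, and 2.6 TeV in case C. This is a comparison of spectra rather than a new likelihood analysis.

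A large enough splitting $\delta$ suppresses $Z'$-mediated scattering and evades these exclusions [10]. It does not remove the bound on $G$. Inelastic explanations of the LZ candidate within this model [2] are thus subject to Table I whenever $Z'$ coannihilation sets the abundance.

### C. Invisible decay of the Higgs boson

For a light darkon, the condition $k_h\ll k_0$ is enforced by data. Equation (3) gives
$$
\Gamma(h\to D_ID_I+D_RD_R)=\frac{\lambda_{DH}^2v_H^2}{4\pi m_h}\sqrt{1-\frac{4m_D^2}{m_h^2}} .
\tag{34}
$$
ATLAS limits the invisible branching fraction to 0.107 [20]. With an SM width of 4.1 MeV, the rate (34) is below 0.49 MeV. For $m_D\le40$ GeV this means $\lambda_{DH}^2v_H^2\lesssim1.0\,{\rm GeV}^2$.

In this mass range the Higgs pole lies at relativistic velocities, with a Boltzmann factor $e^{-(m_h-2m_D)/T}<e^{-22}$ for $T\le m_D/20$. We may therefore use the threshold expression [5],
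$$
k_h\simeq\frac{8\lambda_{DH}^2v_H^2}{(m_h^2-4m_D^2)^2}\,\frac{\tilde\Gamma}{2m_D}\ \lesssim\ 4\times10^{-12}\,{\rm GeV}^{-2}.
\tag{35}
$$
Here $\tilde\Gamma$ is the width of an SM Higgs boson of mass $2m_D$, and $\tilde\Gamma/(2m_D)\lesssim\sum_fN_c^fm_f^2/(8\pi v_H^2)\simeq4\times10^{-5}$.

This value is less than one percent of each right-hand side of Eq. (32). Table I and Eq. (33) consequently apply for $10\le m_D/{\rm GeV}\le40$ at every allowed value of $\lambda_{DH}$.

## V. Summary and discussion

We have bounded the efficiency of resonant darkon annihilation. A sum rule fixes the largest possible area under the cross section in terms of $v_S$. Equation (18) limits the time that a pair can spend on resonance, and Eq. (30) turns these two facts into a lower bound on the abundance.

Freeze-out through the $Z'$ then requires $v_S\lesssim28$ TeV, with or without kinetic equilibrium. The gauge coupling, left free on resonance in Ref. [5], acquires the lower limit (1). The degenerate darkon proposed there acquires a scattering floor, which LZ has already passed at weak-scale masses.

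The bound on $v_S$ is not specific to $B-L$. If $D$ has charge $q$ and $S$ has charge $2q$ under any gauged U(1), the sum rule contains $q^2g_\zeta^2/m_{Z'}^2=1/(4v_S^2)$, whatever the SM charges are. Equation (30) is more general still, since it applies to any annihilation cross section with finite $\int\sigma\,dw$.

The result has three limitations.

- The inequalities are exact for the nonrelativistic kinetic equations stated above. Those equations neglect corrections of relative order $T/m_D$, and case A describes scattering off the plasma as diffusion in velocity.
- We have covered negligible and fast darkon self-scattering. We have not proved Eq. (18) for intermediate rates.
- Table I does not apply to freeze-in, to cosmologies with late entropy production, or to spectra in which another channel dominates. Examples of the last are the Higgs resonance and annihilation into pairs of lighter $Z'$ or $S$ bosons.

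Within these limits, dilepton searches that reach Eq. (1) will test $Z'$-mediated freeze-out at that $Z'$ mass for every detuning, including spectra that are invisible to direct detection.
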